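\documentclass[12pt,leqno]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\numberwithin{equation}{section}
\newcommand{\W}{\mathbb W}
\newcommand{\E}{\mathbb E}
\newcommand{\dd}{\mathrm d}
\newcommand{\e}{\mathrm e}
\newcommand{\Lip}{\mathrm{Lip}}

\title{\bf A Short Proof of the Precise Wasserstein Limit for Conditional Empirical Measures of Dirichlet Diffusion Processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\mu_t^\nu$ be the mean empirical measure of a symmetric diffusion on a compact Riemannian manifold, started from $\nu$ and conditioned to avoid the boundary up to time $t$. Let $\mu_0$ be its limit. F.-Y.~Wang expressed $\lim_{t\to\infty}t^2\W_2(\mu_t^\nu,\mu_0)^2$ as a series in the Dirichlet eigenvalues and eigenfunctions. We give a short proof of this formula, for every admissible $\nu$ and whether or not the series converges. Up to an exponentially small error, $\mu_t^\nu$ equals $(1+t^{-1}g)\mu_0$ for a fixed integrable function $g$ that is bounded below. Both the upper and the lower estimate then follow from Kantorovich duality, with no curvature bound or semigroup gradient estimate.
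\end{abstract}

\section{Introduction}

Let $M$ be a compact connected Riemannian manifold of dimension $d$, with nonempty smooth boundary $\partial M$, interior $M^\circ$ and length distance $\rho$. Fix $V\in C^2(M)$, normalized so that $\mu(\dd x):=\e^{V(x)}\dd x$ belongs to the set $\mathscr P$ of probability measures on $M$. We write $X_t$ for the diffusion with generator $L:=\Delta+\nabla V$, and $\tau$ for the first time it reaches $\partial M$. For an initial distribution in $\mathscr P_0:=\{\nu\in\mathscr P:\nu(M^\circ)>0\}$, the conditional empirical measure is
$$\mu_t^\nu:=\E^\nu\bigg(\frac1t\int_0^t\delta_{X_s}\,\dd s\,\bigg|\,t<\tau\bigg),\qquad t>0.$$

Denote by $\lambda_0<\lambda_1\le\cdots$ the Dirichlet eigenvalues of $-L$, and by $\{\phi_m\}_{m\ge0}$ a corresponding orthonormal basis of $L^2(\mu)$ with $\phi_0>0$ on $M^\circ$. As $t\to\infty$, $\mu_t^\nu$ approaches $\mu_0:=\phi_0^2\mu$. We measure the error by
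$$\W_2(\mu_1,\mu_2):=\inf_\pi\bigg(\int_{M\times M}\rho^2\,\dd\pi\bigg)^{1/2},$$
where $\pi$ runs over the couplings of $\mu_1,\mu_2\in\mathscr P$.

The exact asymptotics of $\W_2(\mu_t^\nu,\mu_0)$ were found by Wang \cite{W21}. Li and Wu \cite{LW} adapted his method, including his gradient estimates, to subordinated processes. Recently Wang and Wu \cite{WW} determined the order of $\W_2(\mu_t^\nu,\mu_0)$ up to constants for all $\nu\in\mathscr P_0$; for the exact limit they refer to \cite{W21}. Our purpose is to give a short proof of the result of \cite{W21}, which reads as follows, with $\nu(f):=\int_Mf\,\dd\nu$.

\begin{thm}\label{T}
Every $\nu\in\mathscr P_0$ satisfies
$$\lim_{t\to\infty}t^2\W_2(\mu_t^\nu,\mu_0)^2=I:=\frac1{\{\mu(\phi_0)\nu(\phi_0)\}^2}\sum_{m=1}^\infty\frac{\{\nu(\phi_0)\mu(\phi_m)+\mu(\phi_0)\nu(\phi_m)\}^2}{(\lambda_m-\lambda_0)^3},$$
and $I\in(0,\infty]$. The limit is finite in each of the following cases:
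\begin{enumerate}
\item[\rm(i)] $d\le5$;
\item[\rm(ii)] $d=6$ and $\nu=h\mu$ with $h\in L^p(\mu)$ for some $p>1$;
\item[\rm(iii)] $d\ge7$ and $\nu=h\mu$ with $h\in L^{\frac{2d}{d+6}}(\mu)$.
\end{enumerate}
It is infinite when $d\ge6$ and $\nu=\delta_x$ with $x\in M^\circ$.
\end{thm}

\paragraph{Remark 1.1.}
(1) The statement differs from \cite[Theorem 1.1]{W21} in one point. There, $I<\infty$ is asserted for all $\nu\in\mathscr P_0$ when $d=6$. That assertion is false, as noted in \cite{WW}, and the last sentence of Theorem \ref{T} gives a counterexample. Case (ii) is the corrected form recorded in \cite{WW}.

(2) The lower bound in \cite{W21} uses a test function that depends on $t$, together with a viscous Hamilton--Jacobi equation. It therefore needs quantitative bounds on $\nabla(\phi_m/\phi_0)$. These are obtained from a Hessian estimate for $\log\phi_0$, a conformal change of metric, Bakry--\'Emery calculus and super Poincar\'e inequalities. The proof also shifts time by $t^{-2}$ to regularize $\nu$, and smooths the density at scale $t^{-\beta}$. All these steps are removed here, for two reasons. First, an $L^1$--$L^\infty$ estimate expands $\mu_t^\nu$ for all $\nu$ at once. Second, the first-order term of this expansion is independent of $t$, so the test function can be fixed before $t\to\infty$ and only has to be $C^1$.

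(3) Several ingredients are borrowed. The splitting of the density in Lemma \ref{L3}, and the observation that its first-order term is bounded below, come from \cite{W21}. The representation of such a term as a Green potential in $L^1$, and a related $L^1$--$L^\infty$ bound, appear in \cite{WW}. That $\W_2$ linearizes to an $H^{-1}$ norm is a classical principle; see \cite{OV}, \cite[Section 7.6]{V} and \cite{P}. Our upper bound follows Ledoux's Hopf--Lax argument \cite[Theorem 2]{Le}. The lower bound uses the expansion by which Talagrand's inequality is linearized in \cite{OV,BGL}. We prove what we need in the present setting, where the perturbation may be unbounded and the boundary non-convex.

\medskip

Section 2 lists the textbook facts we use and derives two elementary lemmas. Section 3 expands $\mu_t^\nu$ and proves the upper bound. Section 4 proves the lower bound and the assertions about $I$.

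\section{Some preparations}

Fix $\nu\in\mathscr P_0$, so that $\nu(\phi_0)>0$. The notation $A\preceq B$ means $A\le cB$ with $c$ depending only on $M$, $V$ and $\nu$. We write $\|\cdot\|_p$ for the norm of $L^p(\mu_0)$, and $\Lip(M)$ for the Lipschitz functions on $M$. Put
$$\gamma_m:=\lambda_m-\lambda_0,\qquad u_m:=\frac{\phi_m}{\phi_0},\qquad c_m:=\frac{\nu(\phi_m)}{\nu(\phi_0)}+\frac{\mu(\phi_m)}{\mu(\phi_0)}.$$
Then $\{u_m\}_{m\ge0}$ is an orthonormal basis of $L^2(\mu_0)$, $u_0=1$, and $I=\sum_{m\ge1}c_m^2\gamma_m^{-3}$.

We use three groups of standard facts.

\smallskip
\emph{Spectral theory} \cite{C,D}. One has $0<\lambda_0<\lambda_1$, $m^{2/d}\preceq\lambda_m$ and $\|\phi_m\|_\infty\preceq\lambda_m^{d/4}$. The transition density of the killed process with respect to $\mu$ is
\begin{equation}\label{HK}
p_s^D(x,y)=\sum_{m=0}^\infty\e^{-\lambda_ms}\phi_m(x)\phi_m(y),\qquad s>0.
\end{equation}

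\emph{Elliptic regularity} \cite[Chapters 3, 6--9]{GT}. Each $\phi_m$ lies in $C^2(M)$, and the inward normal derivative of $\phi_0$ is positive on $\partial M$ (Hopf's lemma). If $w\in C^2(M)$ vanishes on $\partial M$, then
\begin{equation}\label{ER}
\|w\|_{C^1}\preceq\|Lw\|_\infty,\qquad\|w\|_{H^3}\preceq\|Lw\|_{H^1},
\end{equation}
the latter when $Lw\in H^1$. Here $H^k$ is the usual $L^2$-Sobolev space on $M$.

\smallskip
\emph{Kantorovich duality} \cite[Theorem 1.3]{V}. For $f\in\Lip(M)$ define the Hopf--Lax semigroup
$$Q_sf(x):=\min_{y\in M}\Big\{f(y)+\frac{\rho(x,y)^2}{2s}\Big\},\qquad s>0.$$
Then for all $\mu_1\in\mathscr P$ and $\varepsilon>0$,
\begin{equation}\label{KD}
\frac1{2\varepsilon}\W_2(\mu_1,\mu_0)^2=\sup_{f\in\Lip(M)}\big\{\mu_1(Q_\varepsilon f)-\mu_0(f)\big\}.
\end{equation}

The two lemmas below are well known. Their short proofs are included to show that the shape of the boundary plays no role.

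\begin{lem}\label{L1}
Each $u_m$ extends to a function in $C^1(M)$, and $\|u_m\|_\infty\preceq\lambda_m^{1+d/4}$. Moreover,
\begin{equation}\label{GS}
\|\nabla f\|_2^2=\sum_{m=1}^\infty\gamma_m\,\mu_0(fu_m)^2,\qquad f\in\Lip(M).
\end{equation}
\end{lem}

\begin{proof}
In collar coordinates $(r,z)\in[0,r_0]\times\partial M$, with $r$ the distance to $\partial M$,
$$\frac{\phi_m(r,z)}r=\int_0^1(\partial_r\phi_m)(\theta r,z)\,\dd\theta.$$
The right side is $C^1$ up to $r=0$, and for $m=0$ it is positive by Hopf's lemma. Hence $u_m\in C^1(M)$, and \eqref{ER} gives $\|u_m\|_\infty\preceq\|\phi_m\|_{C^1}\preceq\lambda_m\|\phi_m\|_\infty\preceq\lambda_m^{1+d/4}$.

For $f\in\Lip(M)$, both $f\phi_0$ and $f^2\phi_0$ belong to $H_0^1$. Integrating the identity
$$|\nabla(f\phi_0)|^2=\phi_0^2|\nabla f|^2+\langle\nabla(f^2\phi_0),\nabla\phi_0\rangle$$
against $\mu$ gives $\sum_{m\ge0}\lambda_m\mu_0(fu_m)^2=\|\nabla f\|_2^2+\lambda_0\|f\|_2^2$. By Parseval's identity this is \eqref{GS}.
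\end{proof}

\begin{lem}\label{L2}
Let $f\in\Lip(M)$. Then $Q_sf\to f$ uniformly as $s\downarrow0$. The function $(s,x)\mapsto Q_sf(x)$ is Lipschitz on $[\delta,\infty)\times M$ for every $\delta>0$, and
\begin{equation}\label{HJ}
\partial_sQ_sf\le-\tfrac12|\nabla Q_sf|^2\qquad\text{a.e. on }(0,\infty)\times M.
\end{equation}
If $f\in C^1(M)$, then, uniformly on $M$,
\begin{equation}\label{EX}
s^{-1}(f-Q_sf)\le\tfrac12|\nabla f|^2+o(1)\qquad\text{as }s\downarrow0.
\end{equation}
\end{lem}

\begin{proof}
Let $\ell$ be the Lipschitz constant of $f$. Given $(s,x)$, take a minimizer $y$ for $Q_sf(x)$ and put $r:=\rho(x,y)$. Then
$$0\le f(x)-Q_sf(x)=f(x)-f(y)-\frac{r^2}{2s}\le\ell r-\frac{r^2}{2s}\le\frac{s\ell^2}2.$$
This gives the uniform convergence, and also $r\le2\ell s$. If $f\in C^1(M)$, integrate $\nabla f$ along a shortest curve from $x$ to $y$. This shows that $\ell$ may be replaced in the display by $\sup\{|\nabla f|(z):\rho(x,z)\le2\ell s\}$. So \eqref{EX} follows from the uniform continuity of $|\nabla f|$.

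On $[\delta,\infty)\times M$, $Q_sf(x)$ is a minimum of uniformly Lipschitz functions. It is thus Lipschitz, and differentiable a.e.\ by Rademacher's theorem. Let $(s,x)$ be an interior point of differentiability. The inequality
$$Q_{s'}f(x')\le f(y)+\frac{(r+\rho(x,x'))^2}{2s'}$$
holds for all $(s',x')$, with equality at $(s,x)$. Varying $s'$ gives $\partial_sQ_sf(x)=-r^2/(2s^2)$, and varying $x'$ gives $|\nabla Q_sf|(x)\le r/s$. This proves \eqref{HJ}.
\end{proof}

\section{Upper bound estimate}

We begin with the expansion of $\mu_t^\nu$, which serves for both bounds. For $s>0$ set
\begin{equation}\label{AB}
a_s:=\sum_{m=1}^\infty\frac{\nu(\phi_m)}{\nu(\phi_0)}\e^{-\gamma_ms}u_m,\qquad
b_s:=\sum_{m=1}^\infty\frac{\mu(\phi_m)}{\mu(\phi_0)}\e^{-\gamma_ms}u_m.
\end{equation}
Since $\|\phi_m\|_\infty$ and $\|u_m\|_\infty$ grow at most polynomially in $\lambda_m$, these series converge absolutely and uniformly on $[r,\infty)\times M$ for every $r>0$. By \eqref{HK},
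\begin{equation}\label{DEN}
\begin{split}
\int_Mp_s^D(x,\cdot)\,\nu(\dd x)&=\e^{-\lambda_0s}\nu(\phi_0)\,\phi_0\,(1+a_s),\\
\int_Mp_s^D(\cdot,z)\,\mu(\dd z)&=\e^{-\lambda_0s}\mu(\phi_0)\,\phi_0\,(1+b_s).
\end{split}
\end{equation}
In particular $a_s,b_s\ge-1$. Both have $\mu_0$-mean zero, so $\|a_s\|_1,\|b_s\|_1\le2$. Together with \eqref{AB}, this yields a constant $C$ such that
\begin{equation}\label{DEC}
\begin{split}
\|a_s\|_\infty\vee\|b_s\|_\infty&\le C\e^{-\gamma_1s},\qquad s\ge1,\\
\|a_s\|_1\vee\|b_s\|_1&\le C\e^{-\gamma_1s},\qquad s>0.
\end{split}
\end{equation}
We may therefore define
$$g:=\int_0^\infty(a_s+b_s)\,\dd s\in L^1(\mu_0).$$
Clearly $\mu_0(g)=0$. Splitting the integral at $s=1$ shows that $g\ge-K$, where $K:=2+2C/\gamma_1$. Thus
$$\tilde\mu_t:=(1+t^{-1}g)\mu_0\in\mathscr P,\qquad t>K.$$
Finally, integrating \eqref{AB} term by term over $s\in[r,\infty)$ gives, for bounded measurable $f$,
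\begin{equation}\label{GF}
\mu_0(gf)=\lim_{r\downarrow0}\sum_{m=1}^\infty\frac{c_m}{\gamma_m}\e^{-\gamma_mr}\mu_0(fu_m).
\end{equation}

\begin{lem}\label{L3}
For $t>K$ we have $\W_2(\mu_t^\nu,\tilde\mu_t)^2\preceq\e^{-\gamma_1t}$.
\end{lem}

\begin{proof}
By the Markov property and \eqref{DEN}, for $0<s<t$ and bounded measurable $f$,
$$\E^\nu\big[f(X_s)1_{\{t<\tau\}}\big]=\e^{-\lambda_0t}\nu(\phi_0)\mu(\phi_0)\,\mu_0\big(f(1+a_s)(1+b_{t-s})\big).$$
So the density of $\mu_t^\nu$ with respect to $\mu_0$ is $H_t/\mu_0(H_t)$, where
$$H_t:=\frac1t\int_0^t(1+a_s)(1+b_{t-s})\,\dd s=1+\frac gt+R_t,$$
$$R_t:=\frac1t\int_0^ta_sb_{t-s}\,\dd s-\frac1t\int_t^\infty(a_s+b_s)\,\dd s.$$
As $t>2$, one of $s$ and $t-s$ is at least $1$. Estimate the corresponding factor in $L^\infty$ and the other in $L^1$. Then \eqref{DEC} gives $\|a_sb_{t-s}\|_1\le C^2\e^{-\gamma_1t}$, and hence $\|R_t\|_1\preceq\e^{-\gamma_1t}$.

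Normalizing $H_t$ changes it in $L^1(\mu_0)$ by $|\mu_0(H_t)-1|=|\mu_0(R_t)|$. The densities of $\mu_t^\nu$ and $\tilde\mu_t$ are therefore at $L^1$-distance at most $2\|R_t\|_1$. A coupling that leaves their common mass in place moves mass at most $\|R_t\|_1$, so $\W_2(\mu_t^\nu,\tilde\mu_t)^2\le\mathrm{diam}(M)^2\|R_t\|_1$.
\end{proof}

By the triangle inequality, $t\W_2(\mu_t^\nu,\mu_0)$ and $t\W_2(\tilde\mu_t,\mu_0)$ thus have the same upper and lower limits.

\begin{prp}\label{P1}
$\displaystyle\limsup_{t\to\infty}t^2\W_2(\mu_t^\nu,\mu_0)^2\le I$.
\end{prp}

\begin{proof}
We may assume $I<\infty$. By \eqref{GF}, the Cauchy--Schwarz inequality and \eqref{GS},
\begin{equation}\label{DU}
\mu_0(gF)\le\sqrt I\,\|\nabla F\|_2,\qquad F\in\Lip(M).
\end{equation}
Let $t>K$, $\varepsilon:=1/t$ and $f\in\Lip(M)$, and put $\Phi(s):=\mu_0\big((1+sg)Q_sf\big)$. By Lemma \ref{L2} and $g\in L^1(\mu_0)$, $\Phi$ is locally Lipschitz on $(0,\varepsilon]$ and $\Phi(0+)=\mu_0(f)$. On this interval $1+sg\ge1-K\varepsilon>0$. So \eqref{HJ} and \eqref{DU} give, for a.e.\ $s\in(0,\varepsilon)$,
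\begin{align*}
\Phi'(s)&=\mu_0(gQ_sf)+\mu_0\big((1+sg)\,\partial_sQ_sf\big)\\
&\le\sqrt I\,\|\nabla Q_sf\|_2-\frac{1-K\varepsilon}2\|\nabla Q_sf\|_2^2\le\frac I{2(1-K\varepsilon)}.
\end{align*}
Integrating over $(0,\varepsilon)$, we get
$$\tilde\mu_t(Q_\varepsilon f)-\mu_0(f)\le\frac{\varepsilon I}{2(1-K\varepsilon)}.$$
By \eqref{KD}, this means $t^2\W_2(\tilde\mu_t,\mu_0)^2\le I/(1-K/t)$. Now let $t\to\infty$ and use Lemma \ref{L3}.
\end{proof}

\section{Lower bound estimate and the finiteness of the limit}

For the reverse inequality we insert a single function, independent of $t$, into \eqref{KD}.

\begin{prp}\label{P2}
$\displaystyle\liminf_{t\to\infty}t^2\W_2(\mu_t^\nu,\mu_0)^2\ge I$.
\end{prp}

\begin{proof}
Fix $n\ge1$ and let $f:=\sum_{m=1}^nc_m\gamma_m^{-2}u_m$. By Lemma \ref{L1}, $f\in C^1(M)$. By \eqref{GF} and \eqref{GS},
$$\mu_0(gf)=\|\nabla f\|_2^2=I_n:=\sum_{m=1}^nc_m^2\gamma_m^{-3}.$$
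For $t>K$ and $\varepsilon:=1/t$, \eqref{KD} gives
$$\frac{t^2}2\W_2(\tilde\mu_t,\mu_0)^2\ge\frac{\tilde\mu_t(Q_\varepsilon f)-\mu_0(f)}\varepsilon=\mu_0(gQ_\varepsilon f)-\mu_0\Big(\frac{f-Q_\varepsilon f}\varepsilon\Big).$$
By Lemma \ref{L2}, the lower limit of the right side as $t\to\infty$ is at least $\mu_0(gf)-\frac12\|\nabla f\|_2^2=\frac12I_n$. Apply Lemma \ref{L3} and let $n\to\infty$. The argument covers the case $I=\infty$ as well.
\end{proof}

Propositions \ref{P1} and \ref{P2} establish the limit formula. The next result completes the proof of Theorem \ref{T}.

\begin{prp}
We always have $I>0$. Moreover, $I<\infty$ in cases {\rm(i)--(iii)} of Theorem \ref{T}, while $I=\infty$ if $d\ge6$ and $\nu=\delta_x$ with $x\in M^\circ$.
\end{prp}

\begin{proof}
(a) Suppose $I=0$. Then $c_m=0$ for all $m\ge1$, so $b_s=-a_s\le1$. The second line of \eqref{DEN} now gives
$$\mathbb P^x(s<\tau)\le2\mu(\phi_0)\phi_0(x),\qquad s>0,\ x\in M^\circ.$$
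Letting $s\downarrow0$ yields $1\le2\mu(\phi_0)\phi_0$ on $M^\circ$. This is impossible, since $\phi_0$ is continuous and vanishes on $\partial M$.

(b) We have $\sum_m\mu(\phi_m)^2=1$, and $\gamma_m$ is comparable to $\lambda_m$ for $m\ge1$. Hence $I$ is finite if and only if
$$S:=\sum_{m=0}^\infty\lambda_m^{-3}\nu(\phi_m)^2<\infty.$$
Let $S_n$ be the sum over $m\le n$, and let $w_n:=\sum_{m=0}^n\lambda_m^{-3}\nu(\phi_m)\phi_m$, so that $\nu(w_n)=S_n$. Both $w_n$ and $Lw_n$ vanish on $\partial M$. By \eqref{ER} and the Poincar\'e inequality in $H_0^1$,
$$\|w_n\|_{H^3}^2\preceq\mu(|\nabla Lw_n|^2)=S_n.$$
By Sobolev's theorem, $H^3$ embeds in $C(M)$ if $d\le5$, in every $L^q(\mu)$ with $q<\infty$ if $d=6$, and in $L^{\frac{2d}{d-6}}(\mu)$ if $d\ge7$. In each of the cases (i)--(iii), H\"older's inequality therefore gives
$$S_n=\nu(w_n)\preceq\|w_n\|_{H^3}\preceq\sqrt{S_n}.$$
So $S_n$ is bounded and $I<\infty$.

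(c) For $\nu=\delta_x$ with $x\in M^\circ$, \eqref{HK} gives $2S=\int_0^\infty s^2p_s^D(x,x)\,\dd s$. There is a constant $c(x)>0$ with $p_s^D(x,x)\ge c(x)s^{-d/2}$ for $s\in(0,1]$; this is the usual on-diagonal bound, see for example \cite[Section 2]{WW}. The integral therefore diverges when $d\ge6$.
\end{proof}

\end{document}
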